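\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Tbar}{\overline{\mathcal{T}}}
\newcommand{\Ttil}{\widetilde{\mathcal{T}}}

\title[Degenerations of cyclic covers with $p$-rank $0$]
{A short proof of the boundary theorem for cyclic covers of the projective line with $p$-rank $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozman, Pries and Weir proved that each component $\cals$ of the $p$-rank $0$ stratum of the moduli space of $\ZZ/\ell\ZZ$-covers of the projective line contains a curve of compact type with at least $\dim(\cals)+1$ components.
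We prove this in one step, by choosing a point of $\cals$ whose quotient curve has the most nodes.
The same dimension count gives a short proof of their existence theorem for smooth trielliptic curves with prescribed signature and $p$-rank, for odd $p \equiv 2 \bmod 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$.
The Jacobian of a smooth curve of genus $g$ over $k$ has $p^f$ points killed by $p$, for an integer $0 \leq f \leq g$ called the \emph{$p$-rank}.
This invariant extends to stable curves, and much of what is known about the resulting strata comes from their intersection with the boundary.

Faber and van der Geer showed that each component of the $p$-rank $0$ stratum of $\Mbar_g$ has dimension $2g-3$ and contains a chain of $g$ elliptic curves \cite[Theorem~2.3, Lemma~2.5]{FV}.
In the hyperelliptic locus, for odd $p$, each such component has dimension $g-1$ \cite[Proposition~2]{GP} and contains a tree of $g$ elliptic curves \cite[Theorem~3.11]{APhyp}.

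Let $\ell \neq p$ be an odd prime.
Write $\calt_{\ell,g}$ for the moduli space of $\ZZ/\ell\ZZ$-covers of $\Proj^1$ of genus $g \geq 1$ and $\Tbar_{\ell,g}$ for its compactification.
A superscript $f$ denotes the $p$-rank $f$ stratum.
The purpose of this paper is to simplify the proof of the main result of Ozman, Pries and Weir \cite[Theorems~1.1, 4.3]{OPW}:

\begin{theorem} \label{Tintro} [See Theorem~\ref{Tboundary}]
If $\cals$ is an irreducible component of $\Tbar_{\ell,g}^0$, then some point of $\cals$ represents a curve of compact type with at least $\dim(\cals)+1$ irreducible components.
\end{theorem}

The proof in \cite{OPW} is an induction on the number of branch points.
It analyzes the boundary divisors of $\Tbar_{\ell,g}$, and it needs $\cals$ to contain the image, under a clutching map, of a sufficiently large product of components of two smaller $p$-rank $0$ strata.
The proof here needs none of these steps.
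We pass to $\Mbar_{0,n}$ and choose a point of $\cals$ with the most nodes.
The boundary stratum through that point meets $\cals$ in a set which is complete and affine, hence finite, and Krull's height theorem finishes the proof.

The same count proves the second result of that paper \cite[Theorems~1.2, 5.11]{OPW}, which concerns the case $\ell=3$:

\begin{theorem} \label{Tintro2} [See Theorem~\ref{Texist}]
Suppose $p \equiv 2 \bmod 3$ is odd, $(r,s)$ is a trielliptic signature for $g \geq 1$, and $f$ is even with $0 \leq f \leq 2\min\{r,s\}$.
Then some smooth trielliptic curve over $\overline{\FF}_p$ has signature $(r,s)$ and $p$-rank $f$.
The locus of such curves has an irreducible component of dimension $\max\{r,s\}-1+f/2$.
\end{theorem}

In \cite{OPW}, this is proved by induction on the signature.
The base cases use Bouw's theorem on the generic $p$-rank \cite{Bouw} and results on Newton polygons in three families related to Shimura varieties \cite{LMPT2, LMPT3}.
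We use instead a single tree built from the curves $v^2=u^3+1$ and $v^2=u^6+1$, and obtain all values of $f$ at once.

Several ideas come from earlier work.
Bounding complete subvarieties by means of affine strata is a well-known technique; see \cite[Lemma~2.6]{FV} and the proof in \cite{OPW}, which apply it to the open stratum.
Roth and Vakil \cite[Section~4]{RV} develop it in general, and the node count that we prove directly is an instance of their bound.
Concluding that a subvariety meets the interior when such a bound is attained also appears in \cite[Lemma~2.6]{FV}.
For Theorem~\ref{Tintro2}, we keep the strategy of \cite{OPW, LMPT3}, which compares a boundary dimension count with Oort's purity theorem.
The use of chains of divisors goes back to Koblitz \cite{Koblitz}; see the proof of \cite[Theorem~2.3]{FV}.
No result of \cite{OPW} is used in our proofs.

\section{Background}

In this section, we fix terminology and recall standard facts about the $p$-rank.

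\subsection{Stable cyclic covers}

Let $G=\ZZ/\ell\ZZ$ and fix a primitive $\ell$th root of unity $\zeta \in k$.
By a \emph{cover}, we mean an admissible stable $G$-curve with quotient of genus $0$, as in \cite[Section~2.1]{APtri}.
This is a connected projective nodal curve $Y$ with a $G$-action having finitely many fixed points, such that:
\begin{enumerate}
\item at a fixed node, $G$ preserves the two branches and acts on their tangent lines by inverse characters;
\item $X=Y/G$, marked by the images of the $n$ smooth fixed points, is a stable $n$-pointed curve of genus $0$.
\end{enumerate}
The genus of $Y$ is $g=(n-2)(\ell-1)/2$.

A smooth fixed point has \emph{generator} $a \in G-\{0\}$ if $1 \in G$ acts on its tangent line by $\zeta^a$.
After labeling these points, their generators form the \emph{class vector} $\gamma=(\gamma(1), \ldots, \gamma(n))$, whose entries sum to $0$.
The underlying multiset $\overline{\gamma}$ is the \emph{inertia type}.

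A nodal curve has \emph{compact type} if its dual graph is a tree.

\begin{lemma} \label{Lstabilize}
If a cover $Y$ has compact type, then $G$ stabilizes each component of $Y$ and acts non-trivially on it.
\end{lemma}

\begin{proof}
The vertices fixed by $G$ span a subtree of the dual tree of $Y$.
Its image in the dual tree of $X$ is connected and contains every component with a marked point.
By stability, the image contains every leaf, so it is the whole tree.
Since $G$ is transitive on the components above a given component of $X$, it stabilizes all components of $Y$.
It acts non-trivially on each because it has only finitely many fixed points.
\end{proof}

\subsection{The $p$-rank}

The $p$-rank $f(Y)$ of a nodal curve of genus $g$ is that of $\mathrm{Pic}^0(Y)$.
Equivalently, it is the rank of $F^g$, where $F$ is the Frobenius operator on $H^1(Y,\calo_Y)$.
It is therefore lower semi-continuous in families \cite[Section~2]{FV}.
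If $Y$ has dual graph $\Gamma$ and normalized components $Y_i$, then \cite[Example~9.2.8]{BLR} gives
\begin{equation} \label{Eprank}
f(Y)=b_1(\Gamma)+\sum_i f(Y_i).
\end{equation}
In particular, having $p$-rank $0$ is a closed condition, and it implies compact type.

\section{The moduli spaces and their boundaries}

In this section, we recall the boundary of $\Mbar_{0,n}$ and its relation with covers.

\subsection{Stable curves of genus $0$}

The space $\Mbar_{0,n}$ is a smooth complete variety of dimension $n-3$, and its boundary is a divisor with simple normal crossings \cite{Knudsen}, \cite[Section~1]{Keel}.
Suppose $x \in \Mbar_{0,n}(k)$ represents a curve with $m$ nodes, and thus $m+1$ components.
Let $\Sigma_x$ be the locally closed stratum of curves having the same labeled dual tree as $x$.
We use two standard facts.
\begin{enumerate}
\item[(A)] The stratum $\Sigma_x$ is isomorphic to $\prod_i \calm_{0,n_i}$, where $n_i$ counts the marked points and nodes on the $i$th component. In particular, it is affine.
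Points of $\overline{\Sigma}_x-\Sigma_x$ have more than $m$ nodes.
\item[(B)] On a neighborhood of $x$, there are regular functions $t_1, \ldots, t_m$ such that $\Sigma_x$ is given by $t_1=\cdots=t_m=0$ and the boundary is given by $t_1 \cdots t_m=0$.
\end{enumerate}

\begin{lemma} \label{Lkrull}
Let $Z \subset \Mbar_{0,n}$ be closed and irreducible, and let $x \in Z$ have $m$ nodes.
If $Z \cap \Sigma_x$ is finite, then $\dim(Z) \leq m$.
If, in addition, $\dim(Z)=m$, then $Z$ meets $\calm_{0,n}$.
\end{lemma}

\begin{proof}
The point $x$ is an isolated common zero of $t_1, \ldots, t_m$ on $Z$, so $\dim(Z) \leq m$ by Krull's height theorem.
If $Z$ lies in the boundary, then some $t_i$ vanishes identically on $Z$ by irreducibility.
Omitting it gives $\dim(Z) \leq m-1$.
\end{proof}

\subsection{Moduli spaces of covers} \label{Smoduli}

By \cite[Section~2.2]{APtri}, $\Tbar_{\ell,g}$ is a proper Deligne--Mumford stack whose connected components $\Tbar_{\overline{\gamma}}$ are indexed by inertia types.
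Also, the stack $\Ttil_\gamma$ of labeled covers with class vector $\gamma$ comes with morphisms
\[
\Tbar_{\overline{\gamma}} \xleftarrow{\ \pi\ } \Ttil_\gamma \xrightarrow{\ \beta\ } \Mbar_{0,n}.
\]
Here $\pi$ forgets the labels and is finite, \'etale and surjective, and $\beta(Y)=Y/G$.
We include a proof of the following well-known fact.

\begin{lemma} \label{Lbijection}
The proper morphism $\beta$ is bijective on geometric points, and thus is a homeomorphism.
\end{lemma}

\begin{proof}
Fix a stable $n$-pointed curve $X$ of genus $0$, and assign the generator $0$ to unramified points.
The generators of a cover must sum to $0$ on each component of $X$ and be opposite on the two branches at each node.
As $X$ is a tree, there is exactly one solution: a branch receives $-\sum \gamma(i)$, summed over the marked points on its side of the node.
By Kummer theory, each component has a unique $G$-cover, possibly split, with these generators.
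These pieces glue equivariantly to a curve, which is connected because it is totally ramified above the marked points.
Again as $X$ is a tree, any two gluings are identified by translating the pieces by elements of $G$.
\end{proof}

With $\gamma$ fixed, we write $Y_x$ for the cover above $x \in \Mbar_{0,n}(k)$ and set $f(x)=f(Y_x)$.

\section{Degeneration of the $p$-rank $0$ stratum}

In this section, we prove Theorem~\ref{Tintro} in a more general form.

\begin{theorem} \label{Tboundary}
Let $\cals \subset \Tbar_{\ell,g}$ be a closed irreducible substack of dimension $\sigma$.
Then some point of $\cals$ represents a curve $Y$ with at least $\sigma+1$ components.
If $\cals \subset \Tbar_{\ell,g}^0$, then $Y$ has compact type, and each of its components is stabilized by $G$ and carries a non-trivial action.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The stratum $\Tbar_{\ell,g}^0$ is closed, so the theorem applies to its irreducible components. This gives Theorem~\ref{Tintro} and the refined form \cite[Theorem~4.3]{OPW}.
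\item In \cite[Remark~4.4(4)]{OPW}, an approach through $\Mbar_{0,n}$ is set aside because it is hard to keep the $p$-rank equal to $0$ while moving the branch points. This difficulty does not arise below, because the argument never leaves $\cals$.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Tboundary}]
Choose $\gamma$ with $\cals \subset \Tbar_{\overline{\gamma}}$, and let $Z$ be an irreducible component of $\beta(\pi^{-1}(\cals))$.
By Section~\ref{Smoduli}, $Z$ is closed in $\Mbar_{0,n}$ and has dimension $\sigma$.

Choose $x \in Z(k)$ whose number of nodes $m$ is as large as possible.
By (A), $Z \cap \Sigma_x = Z \cap \overline{\Sigma}_x$.
The left side is affine and the right side is complete, so this set is finite.
By Lemma~\ref{Lkrull}, $m \geq \sigma$.
Hence $Y_x/G$ has at least $\sigma+1$ components, and so does $Y=Y_x$.

The last assertion follows from \eqref{Eprank} and Lemma~\ref{Lstabilize}.
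\end{proof}

\section{Trielliptic curves}

In this section, we prove Theorem~\ref{Tintro2}.
From now on, $\ell=3$ and $p \equiv 2 \bmod 3$ is odd.

\subsection{Signatures and purity}

A smooth cover $Y$ has \emph{signature} $(r,s)$ if the eigenvalues $\zeta$ and $\zeta^2$ of $1 \in G$ on $H^0(Y,\Omega^1)$ have multiplicities $r$ and $s$.
By \cite[Section~2.5]{APtri}, this holds exactly when the numbers of fixed points with generators $1$ and $2$ are
\begin{equation} \label{Esignature}
d_1=2r-s+1, \qquad d_2=2s-r+1.
\end{equation}
A \emph{trielliptic signature} for $g$ is a pair $(r,s)$ of non-negative integers with $r+s=g$ and $d_1,d_2 \geq 0$.
Let $\calt_{(r,s)}$ be the corresponding component of $\calt_{3,g}$.
Here $n=g+2$.

\begin{lemma} \label{Leven}
If a cover $Y$, possibly singular, has inertia type \eqref{Esignature}, then $f(Y)$ is even and $f(Y) \leq 2\min\{r,s\}$.
\end{lemma}

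\begin{proof}
This is the standard eigenspace argument; compare \cite{Bouw}.
The space $H^1(Y,\calo_Y)$ is the sum of two eigenspaces, of dimensions $r$ and $s$, for the non-trivial characters of $G$.
Indeed, this holds for smooth $Y$ by Serre duality, and the dimensions are constant on the connected stack $\Tbar_{\overline{\gamma}}$.
Since $F$ is $p$-linear and $\zeta^p=\zeta^2$, it maps each eigenspace into the other.
It is bijective on the image of $F^g$, so the two eigenspaces of that image have equal dimension.
\end{proof}

For a closed irreducible $W \subset \Mbar_{0,n}$, let $f(W)$ denote the $p$-rank at its generic point.

\begin{lemma} \label{Lpurity}
Suppose $x \in W$ and $f(x)=0<f(W)$.
Then there is a closed irreducible $W' \subset W$ of codimension $1$ with $x \in W'$ and $f(W')<f(W)$.
\end{lemma}

\begin{proof}
Oort's purity theorem \cite[Lemma~1.6]{Oort} says that, for an abelian scheme over an irreducible variety, the locus where the $p$-rank is less than its generic value is empty or has pure codimension $1$.
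Since $Y_x$ has compact type, the relative Jacobian is an abelian scheme on an \'etale chart of $\beta^{-1}(W)$ around $Y_x$.
Let $U$ be an irreducible component of this chart through a point $x'$ above $x$.
Then $U \to W$ is quasi-finite and dominant.
By purity, the $p$-rank drops along an irreducible divisor of $U$ through $x'$.
Take $W'$ to be the closure of its image.
\end{proof}

\subsection{A tree of curves with $p$-rank $0$}

For $j=1,2$, let $C_j$ be the smooth curve of genus $j$ with equation $v^2=u^{3j}+1$.
Let $1 \in G$ act by $(u,v) \mapsto (\zeta u,v)$.
The curve $C_2$ is another model of the genus $2$ curve in \cite[Lemma~7.1]{OPW}.

\begin{lemma} \label{Lblocks}
The curves $C_1$ and $C_2$ are covers with $p$-rank $0$ and inertia types $(1,1,1)$ and $(1,1,2,2)$, respectively.
\end{lemma}

\begin{proof}
The quotient $v^2=w^j+1$ has genus $0$.
The fixed points are $(0,\pm 1)$, with uniformizer $u$, and the $j$ points at infinity, with uniformizer $u/v$ if $j=1$ and $1/u$ if $j=2$.
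This gives the inertia types.

The entries of the Hasse--Witt matrix of $C_j$ are the coefficients of $u^{ap-b}$ in $(u^{3j}+1)^{(p-1)/2}$, for $1 \leq a,b \leq j$; see \cite[Section~5]{FV}.
Since $p \equiv -1 \bmod 6$, we have $ap-b \equiv -(a+b) \not\equiv 0 \bmod 3j$.
So the matrix is zero.
\end{proof}

\begin{lemma} \label{Ltree}
Let $(r,s)$ be a trielliptic signature for $g \geq 1$ with $s \leq r$.
There are a class vector with inertia type \eqref{Esignature} and a point $x \in \Mbar_{0,n}(k)$ with $r-1$ nodes such that $f(x)=0$ and $\Sigma_x$ contains only finitely many points of $p$-rank $0$.
\end{lemma}

\begin{proof}
If $s=0$, then $r=1$, the space $\Mbar_{0,3}$ is a point, and we take $Y_x=C_1$.

Suppose $s \geq 1$.
Form a chain of $s$ copies of $C_2$, always gluing a fixed point with generator $1$ to one with generator $2$.
This leaves $s+1$ smooth fixed points with each generator.
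Since $r-s \leq s+1$, we can attach a copy of $C_1$, by one of its fixed points, at each of $r-s$ of the points with generator $2$.
The result is a cover with
\[
d_1=(s+1)+2(r-s), \qquad d_2=(s+1)-(r-s),
\]
in agreement with \eqref{Esignature}.
Label it and call it $Y_x$.
Its quotient has $r$ components and $r-1$ nodes, and $f(x)=0$ by Lemma~\ref{Lblocks} and \eqref{Eprank}.

By (A), $\Sigma_x \simeq (\calm_{0,4})^s$, with each factor parametrizing covers of inertia type $(1,1,2,2)$.
By \eqref{Eprank}, it suffices to show that the $p$-rank $0$ locus for this inertia type is finite.
That locus is closed in $\Mbar_{0,4} \simeq \Proj^1$.
It omits any boundary point at which each component carries the generators $1$ and $2$, because there the cover consists of two components meeting in three points.
So it is finite.
\end{proof}

\subsection{Smooth trielliptic curves with prescribed $p$-rank}

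The dimension in the next result is the lower bound from \cite[Proposition~4.1]{OPW}.
Taking $k=\overline{\FF}_p$ gives the existence statement of Theorem~\ref{Tintro2}.

\begin{theorem} \label{Texist}
Let $(r,s)$ be a trielliptic signature for $g \geq 1$, and let $f$ be even with $0 \leq f \leq 2\min\{r,s\}$.
Then $\calt_{(r,s)}^f$ is non-empty and has an irreducible component of dimension $\max\{r,s\}-1+f/2$.
\end{theorem}

\begin{proof}
Inverting the action exchanges $r$ and $s$, so suppose $s \leq r$.
Let $x$ be as in Lemma~\ref{Ltree}.

Let $W \subset \Mbar_{0,n}$ be any closed irreducible subset containing $x$.
Repeated use of Lemma~\ref{Lpurity} gives a chain of closed irreducible subsets
\[
W=W_0 \supset W_1 \supset \cdots \supset W_c \ni x, \qquad f(W_c)=0,
\]
in which each step lowers the dimension by $1$ and lowers the generic $p$-rank.
By Lemma~\ref{Leven}, $c \leq f(W)/2 \leq s$.
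All points of $W_c$ have $p$-rank $0$, so $W_c \cap \Sigma_x$ is finite.
By Lemma~\ref{Lkrull}, $\dim(W_c) \leq r-1$.
Hence
\begin{equation} \label{Echain}
\dim(W) = \dim(W_c)+c \ \leq\ r-1+c \ \leq\ r-1+f(W)/2 \ \leq\ r-1+s.
\end{equation}

Now take $W=\Mbar_{0,n}$.
Its dimension is $n-3=r-1+s$, so equality holds throughout \eqref{Echain}.
Thus $c=s$, and for $0 \leq i \leq s$,
\[
f(W_i)=2(s-i), \qquad \dim(W_i)=r-1+s-i.
\]
Since $\dim(W_s)=r-1$, Lemma~\ref{Lkrull} shows that $W_s$ meets $\calm_{0,n}$.
Therefore every $W_i$ does.

Let $i=s-f/2$.
A dense open subset of $W_i$ lies in the $p$-rank $f$ stratum of $\calm_{0,n}$, and thus in one of its irreducible components $V$.
So $\dim(V) \geq r-1+f/2$.
The closure of $V$ contains $x$ and has generic $p$-rank $f$, so \eqref{Echain} gives the reverse inequality.
As $\beta$ is a homeomorphism and $\pi$ is finite and \'etale, $\pi(\beta^{-1}(V))$ is the required component of $\calt_{(r,s)}^f$.
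\end{proof}

\section{Concluding remarks}

\subsection{Further consequences}

Theorem~\ref{Tboundary} applies to every closed irreducible substack of $\Tbar_{\ell,g}^0$.
For example, a component of the supersingular locus of dimension $\sigma$ contains a tree of at least $\sigma+1$ supersingular curves.

The proof of Theorem~\ref{Texist} shows that the components for different values of $f$ can be chosen with nested closures.
It also shows that the generic $p$-rank on $\calt_{(r,s)}$ is $2\min\{r,s\}$ for odd $p \equiv 2 \bmod 3$.
This is the case of Bouw's theorem used as an input to the original proof.

\subsection{Limits of the method}

The hypothesis $p \neq 2$ enters only through the curves $C_j$.
It cannot be dropped, since $\calt_{(1,1)}^0$ is empty when $p=2$ \cite[Lemma~7.1]{OPW}.
Finally, \eqref{Echain} controls only the components whose closure contains $x$.
Like the original proof, it does not decide whether all components of $\calt_{(r,s)}^f$ have the same dimension.

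\end{document}
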